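\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{examples}[definition]{Examples}
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\va{\varepsilon}
\def\ot{\otimes}
\def\cd{\cdot}
\def\rh{\rightharpoonup}
\def\ov{\overline}
\newcommand{\nat}{\mathbin{\natural}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\hA}{\widehat{\mathcal{A}}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\tx}{\tilde{x}}
\newcommand{\tX}{\tilde{X}}
\newenvironment{proof}{{\it Proof.}}{\hfill $\square$ \vskip 4mm}

\begin{document}
\title{L-R-smash products and diagonal crossed products\\ without antipode}
\author{Claude}
\date{Autonomous unpublished manuscript}
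\maketitle

\begin{abstract}
We define a diagonal crossed product over an arbitrary quasi-bialgebra $H$,
together with an algebra map from it to the L-R-smash product. This map is an
isomorphism for all bimodule and bicomodule algebras if and only if $H^{cop}$
has a preantipode. We also show that this condition is strictly weaker than the
existence of an antipode: over every field there is a noetherian
quasi-bialgebra with preantipode which is not a quasi-Hopf algebra.
This answers a question of Saracco.
\end{abstract}

\section*{Introduction}
The L-R-smash product arose in deformation quantization, over cocommutative
bialgebras (see \cite{bbm}). Panaite and Van Oystaeyen \cite{pvo} extended it
to an associative algebra $\cA\nat\bA$, attached to a bimodule algebra $\cA$
and a bicomodule algebra $\bA$ over any quasi-bialgebra $H$. When all
reassociators are trivial, its multiplication reads
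\[
(\varphi\nat u)(\psi\nat u')=(\varphi\cd u'_{<1>})(u_{[-1]}\cd\psi)
\nat u_{[0]}u'_{<0>}.
\]
Their main theorem \cite[Theorem 2.6]{pvo} says that, if $H$ is a quasi-Hopf
algebra with bijective antipode, then $\cA\nat\bA$ is isomorphic to the
generalized diagonal crossed product $\cA\bowtie\bA$ of \cite{hn1},
\cite{bpvo}. Ciungu and Panaite \cite{cp} later proved that an L-R-twisted
tensor product $A\,{}_Q\!\ot_RB$ of associative algebras with bijective $Q$ is
an ordinary twisted tensor product. This covers ordinary bialgebras $H$ for
which $H^{cop}$ has an antipode, but not nontrivial reassociators. In the
presence of these, the definition of the diagonal crossed product has itself
required a quasi-Hopf algebra, as is pointed out in \cite{p}.

Our first aim is to remove the antipode from the definition and to find the
exact range of validity of the theorem. We replace $\cA$ by
\[
\hA=\{f\in{\rm Hom}(H,\cA)\;|\;f(a_2b)\cd a_1=\va(a)f(b),\;\;\forall\;a,b\in H\}.
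\]
For {\it every} quasi-bialgebra $H$, we show that $\hA$ is a module algebra
over $H\ot H^{cop}$, and we obtain an associative algebra $\hA\bowtie\bA$ and
an algebra map $\nu:\hA\bowtie\bA\to\cA\nat\bA$ (Theorem \ref{algmap}). We
then prove that $\nu$ is bijective for all $\cA$ and $\bA$ {\it if and only if}
$H^{cop}$ has a preantipode, and we write down the inverse (Theorem
\ref{main}). If $H$ has a bijective antipode, $\hA$ may be identified with
$\cA$, and we recover the algebra and the isomorphism of \cite{pvo}.

Preantipodes were introduced by Ardizzoni and Pavarin \cite{ap} for dual
quasi-bialgebras and by Saracco \cite{sa1} for quasi-bialgebras. Saracco proved
that they exist exactly when the structure theorem of Hausser and Nill
\cite{hn2} for quasi-Hopf bimodules holds. For $\bA=H$, and at the level of
vector spaces, our criterion is a form of his theorem; $\hA$ plays the role of
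the right adjoint studied in \cite{sa2}.

Our second aim is to show that the criterion does reach beyond quasi-Hopf
algebras. Whether a quasi-bialgebra with preantipode must be quasi-Hopf is a
question raised in \cite{sa1}, again in \cite{sa2}, and to our knowledge not
answered since. The answer is positive for commutative quasi-bialgebras and
ordinary bialgebras \cite{sa1} and, by work of Schauenburg \cite{sch2}, in
finite dimension. Schauenburg also has a counterexample for {\it dual}
quasi-bialgebras \cite[Section 4.5]{sch1}, but it is infinite dimensional, so
one cannot simply dualize it. We construct, over every field, a
quasi-bialgebra $H$, finite over a finitely generated central subalgebra, such
that both $H$ and $H^{cop}$ have a preantipode and neither has an antipode
(Theorem \ref{example}). Over this $H$ the map $\nu$ is always an isomorphism,
and the passage from $\cA$ to $\hA$ cannot be avoided (Corollary \ref{last}).

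\section{Preliminaries}
Throughout, $k$ is a field and $\ot=\ot_k$. Our conventions are those of
\cite{d} and \cite{pvo}.

A quasi-bialgebra is an associative unital algebra $H$ with algebra maps
$\Delta:H\to H\ot H$, $\Delta(h)=h_1\ot h_2$, and $\va:H\to k$, and an
invertible element $\Phi=X^1\ot X^2\ot X^3$, with inverse $x^1\ot x^2\ot x^3$,
such that $\va$ is a counit for $\Delta$, applying $\va$ to any leg of $\Phi$
gives $1\ot1$, and
\begin{eqnarray}
&&\Phi\,(\Delta\ot id)(\Delta(h))=(id\ot\Delta)(\Delta(h))\,\Phi,\label{q1}\\
&&(1\ot\Phi)(id\ot\Delta\ot id)(\Phi)(\Phi\ot1)
=(id\ot id\ot\Delta)(\Phi)(\Delta\ot id\ot id)(\Phi).\label{q2}
\end{eqnarray}
The quasi-bialgebra $H^{cop}$ has comultiplication $h\mapsto h_2\ot h_1$ and
reassociator $x^3\ot x^2\ot x^1$.

An {\it antipode} of $H$ is a triple $(S,\alpha,\beta)$, where $S$ is an
algebra anti-endomorphism of $H$, not necessarily bijective, and
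$\alpha,\beta\in H$ satisfy
\[
S(h_1)\alpha h_2=\va(h)\alpha,\quad h_1\beta S(h_2)=\va(h)\beta,\quad
X^1\beta S(X^2)\alpha X^3=1=S(x^1)\alpha x^2\beta S(x^3).
\]
If one exists, $H$ is called quasi-Hopf. A {\it preantipode} \cite{sa1} is a
linear map ${\cal S}:H\to H$ such that, for all $a,b\in H$,
\[
a_1{\cal S}(ba_2)=\va(a){\cal S}(b)={\cal S}(a_1b)a_2,\qquad
X^1{\cal S}(X^2)X^3=1.
\]
An antipode gives the preantipode $h\mapsto\beta S(h)\alpha$.

We use the word {\it skew} for the corresponding notions for $H^{cop}$. Thus a
skew preantipode of $H$ is a linear map $T:H\to H$ with
\begin{eqnarray}
&&a_2T(ba_1)=\va(a)T(b),\label{t1}\\
&&T(a_2b)a_1=\va(a)T(b),\label{t2}\\
&&x^3T(x^2)x^1=1,\label{t3}
\end{eqnarray}
and a skew antipode $(\ov S,\ov\alpha,\ov\beta)$ satisfies
\begin{eqnarray}
&&\ov S(h_2)\ov\alpha h_1=\va(h)\ov\alpha,\qquad
h_2\ov\beta\,\ov S(h_1)=\va(h)\ov\beta,\label{s1}\\
&&x^3\ov\beta\,\ov S(x^2)\ov\alpha x^1=1,\qquad
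\ov S(X^3)\ov\alpha X^2\ov\beta\,\ov S(X^1)=1.\label{s2}
\end{eqnarray}
It gives the skew preantipode $T(h)=\ov\beta\,\ov S(h)\ov\alpha$. An antipode
with bijective $S$ gives the skew antipode
$(S^{-1},S^{-1}(\alpha),S^{-1}(\beta))$.

An $H$-bimodule algebra is an $H$-bimodule $\cA$ with a multiplication and a
unit such that $h\cd1=1\cd h=\va(h)1$ and
\begin{eqnarray}
&&(\varphi\psi)\xi=(X^1\cd\varphi\cd x^1)
[(X^2\cd\psi\cd x^2)(X^3\cd\xi\cd x^3)],\label{b1}\\
&&h\cd(\varphi\psi)\cd h'=(h_1\cd\varphi\cd h'_1)(h_2\cd\psi\cd h'_2).\label{b2}
\end{eqnarray}
A left module algebra is a bimodule algebra whose right action is trivial, that
is, given by $\va$.

For bicomodule algebras we use a leg notation. Let $\bA$ be an associative
unital algebra with counital algebra maps
$\lambda(u)=u_{[-1]}\ot u_{[0]}\in H\ot\bA$ and
$\rho(u)=u_{<0>}\ot u_{<1>}\in\bA\ot H$. A {\it word} is a fully bracketed
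string of distinct letters. The letter $o$ labels a tensor factor $\bA$, and
every other letter labels a tensor factor $H$. For a word $s$ and $y\in H$
(or $y\in\bA$, if $o$ occurs in $s$), let $y[s]$ be the result of applying
$\Delta,\lambda,\rho$ to $y$ as the brackets of $s$ prescribe. For
$Y=Y^1\ot\cdots\ot Y^m$ and words $s_1,\dots,s_m$ with no letters in common, put
\[
Y[s_1,\dots,s_m]=Y^1[s_1]\cdots Y^m[s_m],
\]
with $1$ in all positions not mentioned. For example,
$u[(wo)v]=(\lambda\ot id)(\rho(u))$ and
$\Phi[a,bc,d]=(id\ot\Delta\ot id)(\Phi)$.

Suppose that we are given invertible elements $\Phi_\rho\in\bA\ot H\ot H$,
$\Phi_{\lambda,\rho}\in H\ot\bA\ot H$ and $\Phi_\lambda\in H\ot H\ot\bA$. In an
expression $\Psi[s_1,s_2,s_3]$, the symbol $\Psi$ stands for $\Phi_\rho$,
$\Phi_{\lambda,\rho}$, $\Phi_\lambda$ or $\Phi$, according as $o$ occurs in
$s_1$, in $s_2$, in $s_3$ or nowhere. Then $\bA$ is an
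{\it $H$-bicomodule algebra} \cite{hn1} if the three elements are normalized
(applying $\va$ to any leg lying in $H$ gives $1\ot 1$) and
\begin{eqnarray}
&&\Psi[a,b,c]\,u[(ab)c]=u[a(bc)]\,\Psi[a,b,c],\quad\forall\;u\in\bA,\label{c1}\\
&&\Psi[b,c,d]\,\Psi[a,bc,d]\,\Psi[a,b,c]=\Psi[a,b,cd]\,\Psi[ab,c,d],\label{c2}
\end{eqnarray}
whichever of the letters is $o$. An example is $H$ itself. For a left comodule
algebra one retains only $\lambda$, $\Phi_\lambda$ and the axioms in which $o$
comes last. The legs of $\Phi_\rho$, $\Phi_{\lambda,\rho}$ are denoted by
$\tX^i_\rho$, $\Theta^i$, and those of $\Phi_\rho^{-1}$,
$\Phi_{\lambda,\rho}^{-1}$, $\Phi_\lambda^{-1}$ by $\tx^i_\rho$, $\theta^i$,
$\tx^i_\lambda$.

We need two known constructions, valid over any quasi-bialgebra. For a left
module algebra $A$ and a left comodule algebra $\mathfrak B$, the formula
\begin{equation}\label{gsm}
(a\ot u)(a'\ot u')=(\tx^1_\lambda\cd a)(\tx^2_\lambda u_{[-1]}\cd a')\ot
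\tx^3_\lambda u_{[0]}u'
\end{equation}
makes $A\ot\mathfrak B$ an associative algebra with unit $1\ot1$, the
generalized smash product \cite{bc}. For a bimodule algebra $\cA$ and a
bicomodule algebra $\bA$, the formula
\begin{equation}\label{lr}
(\varphi\nat u)(\psi\nat u')=
(\tx^1_\lambda\cd\varphi\cd\theta^3u'_{<1>}\tx^2_\rho)
(\tx^2_\lambda u_{[-1]}\theta^1\cd\psi\cd\tx^3_\rho)\nat
\tx^3_\lambda u_{[0]}\theta^2u'_{<0>}\tx^1_\rho
\end{equation}
makes $\cA\ot\bA$ an associative algebra with unit $1\nat1$, the L-R-smash
product $\cA\nat\bA$ \cite[Proposition 2.1]{pvo}. In it we have
\begin{equation}\label{lrmod}
(1\nat u)(\varphi\nat u')=u_{[-1]}\cd\varphi\nat u_{[0]}u',\qquad
(\varphi\nat u)(1\nat u')=\varphi\cd u'_{<1>}\nat uu'_{<0>}.
\end{equation}

Finally, we put Mac Lane's coherence theorem in the form in which it will be
used. Let $s$ be a word whose last letters form a (possibly empty) nest
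$r\,r'\cdots v'\,v$ of pairs $(r,v),(r',v'),\dots$, not involving $o$. Let
\[
\pi:H\ot H\to J=(H\ot H)/\Delta(\ker\va)(H\ot H)
\]
be the projection. For $Y,Y'$ in the tensor product labelled by $s$, write
$Y\equiv Y'$ if they become equal when $\pi$ is applied to each pair. This
relation is preserved by right multiplication.

A {\it path} starting at $s$ is a sequence of steps of two kinds. A step $\to$
replaces a subword $(s_1s_2)s_3$ by $s_1(s_2s_3)$ and has value
$\Psi[s_1,s_2,s_3]$, or does the reverse and has the inverse value. A step
$\leadsto$ deletes a subword consisting of the two letters of a pair, and has
value $1$. The value of a path is the product of the values of its steps,
written from right to left.

\begin{lemma}\label{coh}
If two paths starting at $s$ delete all the pairs and end at the same word,
then their values $Y,Y'$ satisfy $Y\equiv Y'$. In particular, $Y=Y'$ if there
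are no pairs.
\end{lemma}
\begin{proof}
By (\ref{q1}), (\ref{q2}), (\ref{c1}), (\ref{c2}) and normalization, the pairs
$(V,M)$ of a left $H$-module and a left $\bA$-module form a monoidal category,
with
\[
(V,M)\ot(V',M')=(V\ot V',\;(V\ot M')\oplus(M\ot V')),
\]
trivial unit constraints, and associativity constraints given by the action of
the elements $\Psi$. Assign to each letter the corresponding regular module.
Choose for each pair a linear form $\xi$ on $J$; then $\xi\pi:H\ot H\to k$ is
$H$-linear. If we perform the deletions by these maps, a path becomes a
morphism in our category. This morphism is left multiplication by the value of
the path, followed by all the maps $\xi\pi$, because no step involves a
position deleted earlier.

The pairs are nested, so both paths delete them in the same order. The two
morphisms therefore differ only in their associativity and unit constraints,
and are equal by coherence \cite[Section XI.5]{k}. Now evaluate them at
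$1\ot\cdots\ot1$ and let the forms $\xi$ vary.
\end{proof}

\section{Diagonal crossed product over quasi-bialgebras}
In this section $H$ is any quasi-bialgebra, $\cA$ is an $H$-bimodule algebra
and $\bA$ is an $H$-bicomodule algebra. We will use three elements, each listed
with the change of brackets of which it is the value:
\[
\begin{array}{ll}
D=\Psi[r,r',v']\,\Psi^{-1}[rr',v',v],&(rr')(v'v)\to(r(r'v'))v,\\[1mm]
N=\Psi[o,r,v]\,\Psi[w,or,v],&(w(or))v\to w(o(rv)),\\[1mm]
\Omega=\Psi[(ww')o,v',v]\,\Psi^{-1}[w,w',o]\,\Psi^{-1}[w,w'o,v'],\;\;&
(w((w'o)v'))v\to((ww')o)(v'v).
\end{array}
\]
Their legs $D^i,N^i,\Omega^i$ are numbered in the order of the letters. When
defining a linear map on a tensor product, we often use the label of a position
also for an element in that position.

\begin{definition}
For a right $H$-module $M$, let $\widehat M$ be the space of linear maps
$f:H\to M$ such that
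\begin{equation}\label{hat}
f(a_2b)\cd a_1=\va(a)f(b),\quad\forall\;a,b\in H.
\end{equation}
It is a left $H$-module via $(h\rh f)(b)=f(bh)$.
\end{definition}
Condition (\ref{hat}) says exactly that the map $r\ot v\mapsto f(v)\cd r$
factors through $\pi$.

\begin{proposition}
The space $\hA$ is a left $H\ot H^{cop}$-module algebra, with unit
$b\mapsto\va(b)1_{\cA}$ and with action and multiplication
\begin{eqnarray}
&&((g\ot h)\cd f)(b)=g\cd f(bh),\nonumber\\
&&(f*f')(b)=(f(D^4b_2)\cd D^1)(f'(D^3b_1)\cd D^2).\label{star}
\end{eqnarray}
\end{proposition}
\begin{proof}
The action clearly preserves (\ref{hat}). For $f,f'\in\hA$ put
\[
P(r\ot r'\ot v'\ot v)=(f(v)\cd r)(f'(v')\cd r').
\]
This map takes equal values on congruent elements, and by (\ref{b2}) we have
$(f*f')(b)\cd c=P(D\,c[rr']\,b[v'v])$. Since
$a[(r(r'v'))v]\,Y\equiv a[rv]\,Y\equiv\va(a)Y$ for all $Y$, we get
\begin{eqnarray*}
(f*f')(a_2b)\cd a_1&=&P(D\,a[(rr')(v'v)]\,b[v'v])\\
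{\rm(\ref{q1})}&=&P(a[(r(r'v'))v]\,D\,b[v'v])\\
&=&\va(a)(f*f')(b),
\end{eqnarray*}
so $f*f'\in\hA$. The identity
\[
(g\ot h)\cd(f*f')=((g_1\ot h_2)\cd f)*((g_2\ot h_1)\cd f')
\]
is read off from (\ref{star}) and (\ref{b2}). The stated unit is invariant. It
is a unit because applying $\va$ to the legs $2,3$ of $D$, or to the legs
$1,4$, gives $1\ot1$.

It remains to prove that
\begin{equation}\label{ass}
(f*f')*f''=((X^1\ot x^3)\cd f)*
\big(((X^2\ot x^2)\cd f')*((X^3\ot x^1)\cd f'')\big).
\end{equation}
Define
\[
P'(r\ot r'\ot r''\ot v''\ot v'\ot v)=(X^1\cd f(v)\cd r)
\big((X^2\cd f'(v')\cd r')(X^3\cd f''(v'')\cd r'')\big).
\]
By (\ref{b1}) and (\ref{q1}) respectively, the left and right hand sides of
(\ref{ass}) take at $b$ the values $P'(Y\,b[v''(v'v)])$ and
$P'(Y'\,b[v''(v'v)])$, where
\begin{eqnarray*}
Y&=&D[r,r',v',v]\;D[rr',r'',v'',v'v]\;\Psi^{-1}[r,r',r''],\\
Y'&=&D[r',r'',v'',v']\;D[r,r'r'',v''v',v]\;\Psi^{-1}[v'',v',v].
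\end{eqnarray*}
These are values of paths starting at $s=(r(r'r''))(v''(v'v))$, namely
\begin{eqnarray*}
s&\to&((rr')r'')(v''(v'v))\to((rr')(r''v''))(v'v)\leadsto(rr')(v'v)
\to(r(r'v'))v,\\
s&\to&(r(r'r''))((v''v')v)\to(r((r'r'')(v''v')))v\to(r((r'(r''v''))v'))v,
\end{eqnarray*}
each continued by deletions down to the empty word. Lemma \ref{coh} gives
$Y\equiv Y'$, and (\ref{ass}) follows.
\end{proof}

The next statement is the two-sided coaction of Hausser and Nill \cite{hn1},
read as a one-sided one.

\begin{proposition}
The algebra $\bA$ is a left $H\ot H^{cop}$-comodule algebra, with coaction
$u\mapsto(u_{<0>_{[-1]}}\ot u_{<1>})\ot u_{<0>_{[0]}}$ and inverse reassociator
$(\Omega^1\ot\Omega^5)\ot(\Omega^2\ot\Omega^4)\ot\Omega^3$.
\end{proposition}
\begin{proof}
Label successive copies of $H\ot H^{cop}$ by $(w,v)$, $(w',v')$, $(w'',v'')$.
The coaction is the counital algebra map $u\mapsto u[(wo)v]$. Its two iterates
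are $u[(w((w'o)v'))v]$ and $u[((ww')o)(v'v)]$, and $\Omega$ intertwines them by
(\ref{c1}). The reassociator of $H\ot H^{cop}$ is
$\Psi[w,w',w'']\,\Psi^{-1}[v'',v',v]$. Hence both sides of the required
pentagon identity are values of paths without deletions from
\[
(((ww')w'')o)(v''(v'v))\qquad\mbox{to}\qquad(w((w'((w''o)v''))v'))v,
\]
and they agree by Lemma \ref{coh}. Finally, applying $\va$ in the positions
$w,v$, or in the positions $w',v'$, sends each of the three factors of $\Omega$
to the identity.
\end{proof}

By (\ref{gsm}), we may now make the following definition. It is modelled on the
description in \cite{bpvo} of the diagonal crossed product over a quasi-Hopf
algebra as a generalized smash product over $H\ot H^{op}$.

\begin{definition}
The diagonal crossed product $\hA\bowtie\bA$ is the generalized smash product
of $\hA$ and $\bA$ over $H\ot H^{cop}$. It is an associative unital algebra,
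with multiplication
\begin{equation}\label{dcp}
(f\bowtie u)(f'\bowtie u')=((\Omega^1\ot\Omega^5)\cd f)*
((\Omega^2u_{<0>_{[-1]}}\ot\Omega^4u_{<1>})\cd f')\bowtie
\Omega^3u_{<0>_{[0]}}u'.
\end{equation}
\end{definition}

\begin{theorem}\label{algmap}
For every quasi-bialgebra $H$, the map $\nu:\hA\bowtie\bA\to\cA\nat\bA$,
\begin{equation}\label{nu}
\nu(f\bowtie u)=\Theta^1\cd f(\tX^3_\rho\Theta^3)\cd
\tX^2_\rho\Theta^2_{<1>}u_{<1>}\nat\tX^1_\rho\Theta^2_{<0>}u_{<0>},
\end{equation}
is an algebra map, and $\nu(1\bowtie u)=1\nat u$ for all $u\in\bA$.
\end{theorem}
\begin{proof}
The last assertion follows from normalization. Regard both algebras as
$\bA$-bimodules via $u\mapsto1\bowtie u$ and $u\mapsto1\nat u$. Put
$G_f(w\ot o\ot r\ot v)=w\cd f(v)\cd r\nat o$, so that
$\nu(f\bowtie u)=G_f(N\,u[or])$. Since
$(f\bowtie u)(1\bowtie u')=f\bowtie uu'$, the map $\nu$ is right $\bA$-linear
by (\ref{lrmod}). It is also left $\bA$-linear:
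\begin{eqnarray*}
\nu((1\bowtie u)(f\bowtie u'))&=&G_f(N\,u[(w(or))v]\,u'[or])\\
{\rm(\ref{c1})}&=&G_f(u[w(o(rv))]\,N\,u'[or])\\
{\rm(\ref{hat})}&=&G_f(u[wo]\,N\,u'[or])\\
{\rm(\ref{lrmod})}&=&(1\nat u)\,\nu(f\bowtie u').
\end{eqnarray*}
Now $f\bowtie u=(f\bowtie1)(1\bowtie u)$, and $(1\bowtie u)(f'\bowtie u')$ is a
sum of elements $(f_i\bowtie1)(1\bowtie u_i)$. As both algebras are
associative, it is enough to check multiplicativity on $f\bowtie1$ and
$f'\bowtie1$. Put
\[
G(w\ot w'\ot o\ot r\ot r'\ot v'\ot v)=(w\cd f(v)\cd r)(w'\cd f'(v')\cd r')\nat o.
\]
This map takes equal values on congruent elements. With $\ov N$ a second copy
of $N$, we have
\begin{eqnarray*}
\lefteqn{\nu(f\bowtie1)\,\nu(f'\bowtie1)}\\
{\rm(\ref{lr})}&=&(\tx^1_\lambda N^1\cd f(N^4)\cd
N^3\theta^3\ov N^2_{<1>}\tx^2_\rho)
(\tx^2_\lambda N^2_{[-1]}\theta^1\ov N^1\cd f'(\ov N^4)\cd\ov N^3\tx^3_\rho)\\
&&\nat\;\tx^3_\lambda N^2_{[0]}\theta^2\ov N^2_{<0>}\tx^1_\rho\\
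&=&G\big(\Psi^{-1}[w,w',o]\,N[w,w'o,r,v]\,\Psi^{-1}[w',o,r]\,
N[w',or,r',v']\,\Psi^{-1}[o,r,r']\big),\\[2mm]
\lefteqn{\nu((f\bowtie1)(f'\bowtie1))}\\
{\rm(\ref{dcp},\,\ref{star})}&=&
(N^1_1\Omega^1\cd f(D^4N^4_2\Omega^5)\cd D^1N^3_1\Omega^3_{<1>_1})\\
&&(N^1_2\Omega^2\cd f'(D^3N^4_1\Omega^4)\cd D^2N^3_2\Omega^3_{<1>_2})
\nat N^2\Omega^3_{<0>}\\
&=&G\big(D[r,r',v',v]\,N[ww',o,rr',v'v]\,\Omega[w,w',o(rr'),v',v]\big).
\end{eqnarray*}
The two arguments of $G$ are the values of the following paths, starting at
$s=(w((w'(o(rr')))v'))v$:
\begin{eqnarray*}
s&\to&(w((w'((or)r'))v'))v\to(w(w'((or)(r'v'))))v\leadsto(w(w'(or)))v\\
&\to&(w((w'o)r))v\to w((w'o)(rv))\leadsto w(w'o)\to(ww')o,\\[2mm]
s&\to&((ww')(o(rr')))(v'v)\to(ww')(o((rr')(v'v)))\\
&\to&(ww')(o((r(r'v'))v))\leadsto(ww')(o(rv))\leadsto(ww')o.
\end{eqnarray*}
They are congruent by Lemma \ref{coh}, which completes the proof.
\end{proof}

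\section{L-R-smash product and preantipodes}
We now determine when $\nu$ is bijective. For a right $H$-module $M$ define
\[
\nu_M:\widehat M\ot\bA\to M\ot\bA,\qquad
\nu_M(f\ot u)=f(\tX^3_\rho)\cd\tX^2_\rho u_{<1>}\ot\tX^1_\rho u_{<0>}.
\]
This map is right $\bA$-linear for the actions $(f\ot u)u'=f\ot uu'$ and
$(m\ot u)u'=m\cd u'_{<1>}\ot uu'_{<0>}$. Moreover,
\begin{equation}\label{fact}
\nu=\nu_{\cA}\circ\tau,\qquad\mbox{where}\quad
\tau(f\ot u)=(\Theta^1\ot\Theta^3)\cd f\ot\Theta^2u,
\end{equation}
and $\tau$ is bijective because $\Phi_{\lambda,\rho}$ is invertible.

Let $T:H\to H$ be a linear map satisfying (\ref{t1}) and (\ref{t2}). For
$m\in M$ and $h\in H$ put $\langle m,h\rangle(b)=m\cd T(bh)$. Then
$\langle m,h\rangle\in\widehat M$ by (\ref{t2}), and (\ref{t1}) gives
\begin{equation}\label{ang}
\langle m\cd a_2,ha_1\rangle=\va(a)\langle m,h\rangle,\quad\forall\;a\in H.
\end{equation}
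Define
\[
\kappa_M:M\ot\bA\to\widehat M\ot\bA,\qquad
\kappa_M(m\ot u)=\langle m\cd\tx^3_\rho,\,u_{<1>}\tx^2_\rho\rangle\ot
u_{<0>}\tx^1_\rho.
\]
The following lemma adapts to comodule algebras the computations behind the
structure theorem in \cite[Section 3]{sa1}.

\begin{lemma}\label{inv}
Let $T$ satisfy (\ref{t1}) and (\ref{t2}), and put $\eta=x^3T(x^2)x^1$. Then,
for all $f\in\widehat M$, $m\in M$, $b\in H$ and $u\in\bA$:\\
(a) $f(X^3)\cd X^2T(bX^1)=f(b)\cd\eta$;\\
(b) $\nu_M\kappa_M(m\ot u)=m\cd\eta\ot u$;\\
(c) $\kappa_M\nu_M(f\ot u)=f^\eta\ot u$, where $f^\eta(b)=f(b)\cd\eta$.
\end{lemma}
\begin{proof}
Say that a linear map on a fourfold tensor product {\it absorbs on the left} at
$(i,i+1)$ if multiplying its argument on the left by $\Delta(h)$, placed in
these positions, multiplies its value by $\va(h)$. By normalization, one may
then drop from the argument a left factor which is a reassociator, or its
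inverse, with one leg comultiplied into these positions. Absorption on the
right is defined and used in the same way.

(a) Put $g=b\rh f\in\widehat M$. We have
\begin{eqnarray*}
\lefteqn{f(X^3)\cd X^2T(bX^1)}\\
{\rm(\ref{hat})}&=&f((b_2)_2X^3)\cd(b_2)_1X^2T(b_1X^1)\\
{\rm(\ref{q1})}&=&f(X^3b_2)\cd X^2(b_1)_2T(X^1(b_1)_1)\\
{\rm(\ref{t1})}&=&g(X^3)\cd X^2T(X^1).
\end{eqnarray*}
This is $\psi(1\ot\Phi)$, where $\psi(a\ot c\ot r\ot v)=g(v)\cd rT(c)a$. By
(\ref{t2}), (\ref{hat}) and (\ref{t1}), the map $\psi$ absorbs on the left at
$(1,2)$ and $(3,4)$, and on the right at $(2,3)$. Apply it to (\ref{q2}),
written as
\[
(1\ot\Phi)(id\ot\Delta\ot id)(\Phi)
=(id\ot id\ot\Delta)(\Phi)(\Delta\ot id\ot id)(\Phi)(\Phi^{-1}\ot1).
\]
We obtain $\psi(1\ot\Phi)=\psi(\Phi^{-1}\ot1)=g(1)\cd\eta=f(b)\cd\eta$.

(b) The map $\psi'(o\ot a\ot c\ot r)=m\cd rT(c)a\ot uo$ absorbs on the left at
$(2,3)$ and on the right at $(3,4)$. Hence
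\begin{eqnarray*}
\nu_M\kappa_M(m\ot u)&=&m\cd\tx^3_\rho T(\tX^3_\rho u_{<1>}\tx^2_\rho)
\tX^2_\rho(u_{<0>}\tx^1_\rho)_{<1>}\ot\tX^1_\rho(u_{<0>}\tx^1_\rho)_{<0>}\\
{\rm(\ref{c1},\,\ref{t2})}&=&
\psi'\big((\Phi_\rho\ot1)(\rho\ot id\ot id)(\Phi_\rho^{-1})\big)\\
{\rm(\ref{c2})}&=&\psi'\big((id\ot\Delta\ot id)(\Phi_\rho^{-1})
(1\ot\Phi^{-1})(id\ot id\ot\Delta)(\Phi_\rho)\big)\\
&=&\psi'(1\ot\Phi^{-1})\;=\;m\cd\eta\ot u.
\end{eqnarray*}

(c) The map $\kappa_M$ is right $\bA$-linear, since by (\ref{c1}) and
(\ref{ang})
\[
\kappa_M((m\ot u)u')=
\langle m\cd\tx^3_\rho u'_{<1>_2},\,u_{<1>}\tx^2_\rho u'_{<1>_1}\rangle\ot
u_{<0>}\tx^1_\rho u'_{<0>}=\kappa_M(m\ot u)u'.
\]
So we may assume $u=1$. The map
$\psi''(o\ot c\ot r\ot v)=\langle f(v)\cd r,c\rangle\ot o$ absorbs on the left
at $(3,4)$ and on the right at $(2,3)$. Hence
\begin{eqnarray*}
\kappa_M\nu_M(f\ot1)&=&
\psi''\big((\rho\ot id\ot id)(\Phi_\rho)(\Phi_\rho^{-1}\ot1)\big)\\
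{\rm(\ref{c2})}&=&\psi''\big((id\ot id\ot\Delta)(\Phi_\rho^{-1})(1\ot\Phi)
(id\ot\Delta\ot id)(\Phi_\rho)\big)\\
&=&\psi''(1\ot\Phi)\;=\;\langle f(X^3)\cd X^2,X^1\rangle\ot1,
\end{eqnarray*}
and this is $f^\eta\ot1$ by (a).
\end{proof}

For an $H$-bimodule $M$, let $k\oplus M$ be the bimodule algebra in which $k$
is spanned by the unit and the product of any two elements of $M$ is zero.

\begin{theorem}\label{main}
For a quasi-bialgebra $H$ the following are equivalent:\\
(i) $H$ has a skew preantipode $T$, that is, $H^{cop}$ has a preantipode;\\
(ii) $\nu:\hA\bowtie\bA\to\cA\nat\bA$ is an algebra isomorphism for every
$H$-bimodule algebra $\cA$ and every $H$-bicomodule algebra $\bA$;\\
(iii) $\nu$ is bijective for $\bA=H$ and $\cA=k\oplus H$, where $H$ is the
regular bimodule.\\
In this case the inverse is
\begin{equation}\label{nuinv}
\nu^{-1}(\varphi\nat u)=
\langle\theta^1\cd\varphi\cd\tx^3_\rho,\;\theta^3u_{<1>}\tx^2_\rho\rangle
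\bowtie\theta^2u_{<0>}\tx^1_\rho.
\end{equation}
\end{theorem}
\begin{proof}
Assume (i). Then $\eta=1$, so $\kappa_M$ is the inverse of $\nu_M$ by Lemma
\ref{inv}. By (\ref{fact}), $\nu$ is bijective, with inverse
$\tau^{-1}\kappa_{\cA}$, which is (\ref{nuinv}). Together with Theorem
\ref{algmap} this gives (ii). Clearly (ii) implies (iii).

Assume (iii). The map $\nu_M$ respects finite direct sums in $M$, so by
(\ref{fact}) the map
\[
\nu_H:\widehat H\ot H\to H\ot H,\qquad\nu_H(f\ot u)=f(X^3)X^2u_2\ot X^1u_1,
\]
is bijective. For $g\in H$ write $gf$ for the element $b\mapsto gf(b)$ of
$\widehat H$. By (\ref{q1}) and (\ref{hat}) we have, for all $g,h,a\in H$,
\begin{equation}\label{lin}
\nu_H(g(h_2\rh f)\ot h_1ua)=(g\ot h)\,\nu_H(f\ot u)\,(a_2\ot a_1).
\end{equation}
Put $\omega=(id\ot\va)\nu_H^{-1}:H\ot H\to\widehat H$ and $T=\omega(1\ot1)$.
Since $T\in\widehat H$, it satisfies (\ref{t2}). From (\ref{lin}) we get
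\[
\omega(g\ot h)(b)=gT(bh),\qquad\omega(a_2\ot a_1)=\va(a)T,
\]
and these two formulae give (\ref{t1}). So Lemma \ref{inv} applies to $T$. The
equality $\omega\nu_H(f\ot1)=f$ reads $f(X^3)X^2T(bX^1)=f(b)$, so $f^\eta=f$
for all $f\in\widehat H$ by (a). By (c) we have $\kappa_H\nu_H=id$. As $\nu_H$
is bijective, also $\nu_H\kappa_H=id$, and (b) gives $\eta=1$. This is
(\ref{t3}).
\end{proof}

Next we decide when $\hA$ may be replaced by $\cA$. The proof of
(iv)$\Rightarrow$(i) below follows Schauenburg's proof of
\cite[Theorem 3.1]{sch2}.

\begin{proposition}\label{free}
For a quasi-bialgebra $H$ with a skew preantipode $T$, the following are
equivalent:\\
(i) $H$ has a skew antipode;\\
(ii) there are linear bijections $\cA\to\hA$, natural in the bimodule algebra
$\cA$;\\
(iii) there are right $H$-linear bijections $\cA\ot H\to\cA\nat H$, natural in
$\cA$, where $H$ acts on $\cA\ot H$ by multiplication in the second factor;\\
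(iv) $\widehat H$ is free of rank one for the left action $(gf)(b)=gf(b)$.
\end{proposition}
\begin{proof}
(i)$\Rightarrow$(ii). Define $j:\cA\to\hA$ and $j':\hA\to\cA$ by
\begin{equation}\label{j}
j(\varphi)(b)=\varphi\cd\ov S(b)\ov\alpha,\qquad
j'(f)=f(X^3)\cd X^2\ov\beta\,\ov S(X^1).
\end{equation}
Then $j'j=id$ by (\ref{s2}). Also $jj'=id$, by Lemma \ref{inv}(a) applied to
the skew preantipode $h\mapsto\ov\beta\,\ov S(h)\ov\alpha$.

(ii)$\Rightarrow$(iii). Tensor with $H$ and compose with $\nu$.

(iii)$\Rightarrow$(iv). Take $\cA=k\oplus H$, where now $H$ has the trivial
left action and the regular right action. By naturality for the projection
$\cA\to k$, the given bijection restricts to a bijection $H\ot H\to H\ot H$.
For $g\in H$, the map $(c,h)\mapsto(c,gh)$ is an endomorphism of the bimodule
algebra $\cA$, so this restriction commutes with left multiplication in the
first factor. Composing with $\nu_H^{-1}$, we get a bijection
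$H\ot H\to\widehat H\ot H$ which is left $H$-linear in the first factor and
right $H$-linear in the second. Applying $-\ot_Hk$ gives $H\simeq\widehat H$.

(iv)$\Rightarrow$(i). Let $f_0$ be a basis element, and define
$\ov S,\ov\alpha,\ov\beta$ by
\[
h\rh f_0=\ov S(h)f_0,\qquad\ov\alpha=f_0(1),\qquad T=\ov\beta f_0.
\]
The two left actions on $\widehat H$ commute, so $\ov S$ is an algebra
anti-endomorphism. We have $f_0(b)=\ov S(b)\ov\alpha$. The two identities
(\ref{s1}) now follow from (\ref{hat}) for $f_0$ and from (\ref{t1}), and the
two identities (\ref{s2}) follow from (\ref{t3}) and from Lemma \ref{inv}(a)
for $f_0$. For the second identity of each pair, one compares coefficients of
$f_0$.
\end{proof}

\begin{examples}\rm
1) Let $H$ be quasi-Hopf with bijective antipode. Then (\ref{j}) becomes
$j(\varphi)(b)=\varphi\cd S^{-1}(\alpha b)$, and
$(g\ot h)\cd j(\varphi)=j(g\cd\varphi\cd S^{-1}(h))$. By \cite{d}, the Drinfeld
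twist ${\bf f}={\bf f}^1\ot{\bf f}^2$ satisfies
\[
{\bf f}\Delta(S(h))=(S(h_2)\ot S(h_1)){\bf f},\qquad
{\bf f}\Delta(\alpha)=S(D^2)\alpha D^3\ot S(D^1)\alpha D^4.
\]
For $h=S^{-1}(\alpha b)$ this gives
$S(D^2)\alpha D^3b_1\ot S(D^1)\alpha D^4b_2=S(h_2){\bf f}^1\ot S(h_1){\bf f}^2$,
whence
\[
j(\varphi)*j(\psi)=
j\big((\varphi\cd S^{-1}({\bf f}^2))(\psi\cd S^{-1}({\bf f}^1))\big).
\]
So $j\ot id$ carries (\ref{dcp}) to the product on $\cA\ot\bA$ in which
$(\varphi\bowtie u)(\psi\bowtie u')$ equals
\[
(\Omega^1\cd\varphi\cd S^{-1}({\bf f}^2\Omega^5))
(\Omega^2u_{<0>_{[-1]}}\cd\psi\cd S^{-1}({\bf f}^1\Omega^4u_{<1>}))
\bowtie\Omega^3u_{<0>_{[0]}}u'.
\]
This is the generalized diagonal crossed product of \cite{bpvo}. Under the same
identification, (\ref{nu}) and (\ref{nuinv}) are the two maps of
\cite[Theorem 2.6]{pvo}.

2) For an ordinary bialgebra, a skew preantipode is the same thing as an
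antipode of $H^{cop}$ in the usual sense. Thus $\nu$ is an isomorphism for all
$\cA$ and $\bA$ if and only if $H^{cop}$ is a Hopf algebra. For bicomodule
algebras with trivial reassociators, sufficiency also follows from \cite{cp}.

3) For a particular $\cA$, the map $\nu$ may be bijective with no assumption on
$H$. If the right action on $\cA$ is trivial, then (\ref{hat}) forces
$f(b)=\va(b)f(1)$. So $\hA=\cA$, and $\nu$ is the identity of the generalized
smash product.
\end{examples}

\section{A quasi-bialgebra with preantipode and without antipode}
We construct the example as a subalgebra of a twist of (a $k$-form of) the
group algebra of a virtually abelian group. The obstruction to an antipode will
be a determinant. It is akin to the torsion that can occur in $K_0$ of such
group algebras, see Kropholler and Moselle \cite{km}.

Fix an odd prime $\ell\neq{\rm char}\,k$ and put $n=\ell^2$. Let $k'=k(\zeta)$,
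where $\zeta$ is a primitive $\ell$-th root of unity. Let
$P=\mathbb F_\ell^2\times\mathbb F_\ell^2\times\mathbb F_\ell$ be the
Heisenberg group, with product
\[
(a,b,c)(a',b',c')=(a+a',\,b+b',\,c+c'+a\cd b'),
\]
and let $\ov P$ be its quotient by the central subgroup $\{(0,0,c)\}$, so that
$|\ov P|=n^2$. Let $\Lambda$ be the free abelian group on generators
$t_\sigma$, $\sigma\in\ov P$, which $P$ permutes by translation. Put
$K'=k'[\Lambda\rtimes P]$, and grade this algebra by $\deg t_\sigma=1$,
$\deg P=0$.

Let $\mathfrak g={\rm Gal}(k'/k)$. An element $\zeta\mapsto\zeta^s$ of
$\mathfrak g$ acts on $P$ by the automorphism $(a,b,c)\mapsto(a,sb,sc)$, hence
on $\ov P$ and on $\Lambda\rtimes P$, hence semilinearly on $K'$. Put
\[
K=(K')^{\mathfrak g},\qquad L=(k'P)^{\mathfrak g}.
\]
(If $\zeta\in k$, these are just the group algebras.) By Galois descent,
$k'\ot K=K'$, and $K=\bigoplus_{d\in\mathbb Z}K^{(d)}$ is a graded algebra and
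a cocommutative Hopf algebra over $k$. Its structure maps $\Delta,S$ satisfy
\begin{equation}\label{gr}
\Delta(K^{(d)})\subseteq K^{(d)}\ot K^{(d)},\qquad S(K^{(d)})=K^{(-d)},\qquad
S^2=id.
\end{equation}
Moreover, $L\subseteq K^{(0)}$ is a finite dimensional Hopf subalgebra, and the
generator $t$ indexed by the identity of $\ov P$ is a unit of $K$ of degree $1$.

For $j\in\mathbb F_\ell$ let $e_j=\ell^{-1}\sum_c\zeta^{-jc}(0,0,c)$. These are
orthogonal idempotents of $L$ with sum $1$, they are central in $K$, and
\[
\Delta(e_m)=\sum_{i+j=m}e_i\ot e_j,\qquad S(e_j)=e_{-j}.
\]
The algebra $L_j=Le_j$ has dimension $n^2$, and $L_j\simeq M_n(k)$ for
$j\neq0$. Indeed, the elements
$d_y=n^{-1}\sum_b\zeta^{-y\cd b}(0,b,0)e_j$, for $y\in\mathbb F_\ell^2$, are
orthogonal idempotents of $L_j$ with sum $e_j$. Conjugation by $(a,0,0)\in L$
sends $d_y$ to $d_{y-ja}$. So the $n^2$ elements $(a,0,0)d_y$ form a system of
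matrix units.

Fix an idempotent $p\in L_1\simeq M_n(k)$ {\it of rank $\ell$}, and put
$\ov p=S(p)\in L_{-1}$. Our algebra is
\[
H=pK^{(0)}p\;\oplus\;pK^{(1)}(1-p)\;\oplus\;(1-p)K^{(-1)}p\;\oplus\;
(1-p)K^{(0)}(1-p).
\]

To compute with it, let $z$ be an indeterminate and $\chi_z:K\to K[z^{\pm1}]$
the algebra map which multiplies $K^{(d)}$ by $z^d$. For an idempotent $q$
write $z^{\pm q}=1-q+z^{\pm1}q$. For idempotents $q,q'\in L$ put
\[
K(q,q')=\{y\in K\;|\;\chi_z(y)=z^qyz^{-q'}\}.
\]
Then $H=K(p,p)$. Since $\chi_z$ is multiplicative and
$\chi_zS=S\chi_{z^{-1}}$, we have
\begin{equation}\label{rules}
K(q,q')K(q',q'')\subseteq K(q,q''),\qquad S(K(q,q'))=K(S(q'),S(q)).
\end{equation}
The map $y\mapsto z^{-p}\chi_z(y)z^p$ corresponds to a second grading of $K$,
whose component of degree zero is $H$. Therefore
\begin{equation}\label{tens}
H^{\ot m}=\{Y\in K^{\ot m}\;|\;(\chi_{z_1}\ot\cdots\ot\chi_{z_m})(Y)=
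(z_1^p\ot\cdots\ot z_m^p)\,Y\,(z_1^{-p}\ot\cdots\ot z_m^{-p})\}.
\end{equation}
The choice of the rank of $p$ is explained by the next two lemmas. The first
uses that $n$ divides $\ell^2$, the second that $n$ does not divide $\ell$.

\begin{lemma}\label{twist}
There is an invertible $F\in K\ot K$ with $(\va\ot id)(F)=(id\ot\va)(F)=1$ and
\begin{equation}\label{F}
(\chi_{z_1}\ot\chi_{z_2})(F)=(z_1^p\ot z_2^p)\,F\,(z_1z_2)^{-\Delta(p)}.
\end{equation}
\end{lemma}
\begin{proof}
We first find an invertible solution $F_{ij}$ of (\ref{F}) in each block
$Ke_i\ot Ke_j$. Note that $\Delta(p)(e_i\ot e_j)=0$ unless $i+j=1$.

{\it Case 1: $i,j\neq0$.} Let $\epsilon$ be an idempotent of
$L_i\ot L_j\simeq M_{n^2}(k)$ whose rank is divisible by $n$. We claim that the
algebra $\epsilon(K\ot K)\epsilon$ has a homogeneous unit of every bidegree.
Idempotent matrices of equal rank are conjugate, so
$\epsilon=a(e_i\ot q)a^{-1}$ for an idempotent $q\in L_j$ and a unit $a$ of
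$L_i\ot L_j$. Then $a(te_i\ot q)a^{-1}$ is a unit of
$\epsilon(K\ot K)\epsilon$ of bidegree $(1,0)$. By symmetry there is one of
bidegree $(0,1)$, and the claim follows.

Each of the elements
\[
\vartheta=(z_1^p\ot z_2^p)(e_i\ot e_j),\qquad
\vartheta'=(z_1z_2)^{\Delta(p)}(e_i\ot e_j)
\]
has the form $\sum_d\epsilon_dz_1^{d_1}z_2^{d_2}$, where the $\epsilon_d$ are
orthogonal idempotents of $L_i\ot L_j$ with sum $e_i\ot e_j$. All their ranks
are divisible by $n$. For $\vartheta$, they are products of two of the numbers
$0,\ell,n-\ell,n$. For $\vartheta'$, the idempotent $\Delta(p)(e_i\ot e_j)$ is
either zero or the image of $p$ under a unital algebra map
$M_n(k)\to M_{n^2}(k)$, and in the latter case its rank is $\ell n$.

For each $d$ choose a unit of $\epsilon_d(K\ot K)\epsilon_d$ of bidegree $d$,
and take the sum. In this way we obtain units $B,B'$ of the block with
$(\chi_{z_1}\ot\chi_{z_2})(B)=\vartheta B$ and
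$(\chi_{z_1}\ot\chi_{z_2})(B')=\vartheta'B'$. Take $F_{ij}=B(B')^{-1}$.

{\it Case 2: $(i,j)=(0,1)$ or $(1,0)$.} By symmetry it suffices to treat
$(0,1)$. Any two unital algebra maps from $M_n(k)$ to a finite dimensional
algebra are conjugate, by the Krull-Schmidt theorem. Apply this to the maps
$y\mapsto\Delta(y)(e_0\ot e_1)$ and $y\mapsto e_0\ot y$ from $L_1$ to
$L_0\ot L_1$. We get a unit $a$ of $L_0\ot L_1$ with $a\Delta(p)=(e_0\ot p)a$.
Take
\[
F_{01}=\big(e_0\ot(e_1-p)+t^{-1}e_0\ot p\big)\,a.
\]
This is a unit of the block, and both sides of (\ref{F}) equal
$\big(e_0\ot(e_1-p)+z_1^{-1}t^{-1}e_0\ot p\big)a$.

{\it Case 3: the remaining blocks.} Here one index is $0$ and the other is not
$1$, so $p\ot1$, $1\ot p$ and $\Delta(p)$ all vanish on the block. Take
$F_{ij}=e_i\ot e_j$.

Thus $F_0=\sum F_{ij}$ is an invertible solution of (\ref{F}). Put
$a=(\va\ot id)(F_0)$ and $b=(id\ot\va)(F_0)$; these are units of $K$, and
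$\va(a)=\va(b)$. Setting $z_1=1$ in (\ref{F}) and applying $\va\ot id$ gives
$\chi_z(a)=z^paz^{-p}$, so $a^{\pm1}\in H$. Likewise $b^{\pm1}\in H$. Hence
$F=\va(a)(b^{-1}\ot a^{-1})F_0$ still satisfies (\ref{F}), and it is
normalized.
\end{proof}

\begin{lemma}\label{det}
No element of $K(p,\ov p)$ has a left inverse in $K$.
\end{lemma}
\begin{proof}
Let $R=k'\Lambda$, a Laurent polynomial ring in the $n^2$ variables $t_\sigma$.
Any $k$-basis $(b_i)$ of $L_1$ is a basis of $e_1K'$ as a right $R$-module. For
$y\in K'$, let $\delta(y)\in R$ be the determinant of left multiplication by
$y$ on this module. Suppose that $U\in K(p,\ov p)$ has a left inverse. Then
$\delta(U)$ is a unit of $R$, hence a nonzero scalar multiple of a monomial.

Write $Ub_i=\sum_jb_jm_{ji}$, with $m_{ji}\in R$. For $g\in P$, the elements
$b_ig$ form another basis, and in it $U$ has the matrix $(g^{-1}m_{ji}g)$. So
$g^{-1}\delta(U)g=\delta(U)$. As $P$ permutes the variables transitively, all
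exponents in our monomial are equal. Its degree is therefore a multiple of
$n^2=\ell^4$.

On the other hand, the $b_i$ have degree zero, so $\chi_z(U)=z^pUz^{-\ov p}$
has the matrix $(\chi_z(m_{ji}))$. Since $\ell$ is odd, $\ov pe_1=0$, and so
$z^{-\ov p}$ acts as the identity. The determinant of $z^p$ is $z^{\ell n}$,
because $\dim pL_1=\ell n$. Thus $\chi_z(\delta(U))=z^{\ell n}\delta(U)$. This
means that $\delta(U)$ has degree $\ell n=\ell^3$, a contradiction.
\end{proof}

Let $F=F^1\ot F^2$ be as in Lemma \ref{twist}, with $F^{-1}=G^1\ot G^2$. By
\cite{d}, the algebra $K$ becomes a quasi-Hopf algebra $K_F$, with the same
$\va$ and $S$, and with
\begin{eqnarray*}
&&\Delta_F(y)=F\Delta(y)F^{-1},\qquad\alpha=S(G^1)G^2,\qquad\beta=F^1S(F^2),\\
&&\Phi=(1\ot F)(id\ot\Delta)(F)(\Delta\ot id)(F^{-1})(F^{-1}\ot1).
\end{eqnarray*}
Since $S^2=id$, it also has the skew antipode $(S,\ov\alpha,\ov\beta)$, where
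$\ov\alpha=S(\alpha)$ and $\ov\beta=S(\beta)$.

\begin{theorem}\label{example}
Over any field $k$, the above $(H,\Delta_F,\va,\Phi)$ is a quasi-bialgebra with
the following properties:\\
(i) $H$ has a preantipode and a skew preantipode;\\
(ii) $H$ has no antipode and no skew antipode, bijective or not;\\
(iii) $H$ is a finite module over a finitely generated central subalgebra; in
particular it is finitely generated and noetherian.
\end{theorem}
\begin{proof}
By (\ref{gr}) we have $(\chi_{z_1}\ot\chi_{z_2})\Delta=\Delta\chi_{z_1z_2}$.
Together with (\ref{F}) and (\ref{tens}), this gives
$\Delta_F(H)\subseteq H\ot H$. It also shows that both
$Y=(1\ot F)(id\ot\Delta)(F)$ and $Y=(F\ot1)(\Delta\ot id)(F)$ satisfy
\[
(\chi_{z_1}\ot\chi_{z_2}\ot\chi_{z_3})(Y)=
(z_1^p\ot z_2^p\ot z_3^p)\,Y\,(z_1z_2z_3)^{-(\Delta\ot id)\Delta(p)}.
\]
As $\Phi$ is the first of these elements times the inverse of the second,
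(\ref{tens}) gives $\Phi^{\pm1}\in H^{\ot3}$. So $H$ is a quasi-bialgebra, the
axioms being inherited from $K_F$.

(i) Specializing (\ref{F}) to $z_1z_2=1$, we get
\[
(\chi_z\ot\chi_{z^{-1}})(F)=(z^p\ot z^{-p})F,\qquad
(\chi_{z^{-1}}\ot\chi_z)(F^{-1})=F^{-1}(z^p\ot z^{-p}).
\]
It follows that
\[
\chi_z(\beta)=z^pF^1S(z^{-p}F^2)=z^p\beta z^{-\ov p},\qquad
\chi_z(\alpha)=S(G^1z^p)G^2z^{-p}=z^{\ov p}\alpha z^{-p}.
\]
By (\ref{rules}) we therefore have
\[
\beta,\ov\beta\in K(p,\ov p),\qquad S(H)=K(\ov p,\ov p),\qquad
\alpha,\ov\alpha\in K(\ov p,p).
\]
Hence the preantipode $h\mapsto\beta S(h)\alpha$ of $K_F$ and its skew
preantipode $T(h)=\ov\beta S(h)\ov\alpha$ both map $H$ into $H$. Their
restrictions are the required maps.

(ii) We use a variant of Drinfeld's argument \cite{d} for the uniqueness of the
antipode. Suppose that $(S',\alpha',\beta')$ is a skew antipode of $H$. Regard
$K$ as a right $H$-module, and define $f,f':H\to K$ by $f(b)=S(b)\ov\alpha$ and
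$f'(b)=S'(b)\alpha'$. Both lie in $\widehat K$, by (\ref{s1}). Apply Lemma
\ref{inv}(a) first to $f'$ and $T$, and then to $f$ and the skew preantipode
$h\mapsto\beta'S'(h)\alpha'$. We get $f'(b)=Uf(b)$ and $f(b)=Vf'(b)$ for all
$b\in H$, where
\[
U=S'(X^3)\alpha'X^2\ov\beta S(X^1),\qquad V=S(X^3)\ov\alpha X^2\beta'S'(X^1).
\]
By (\ref{s2}) for $K_F$ we have $f(X^3)X^2\ov\beta S(X^1)=1$, so $f=VUf$ forces
$VU=1$. But $U\in H\,\ov\beta\,S(H)\subseteq K(p,\ov p)$, which contradicts
Lemma \ref{det}. Thus $H$ has no skew antipode.

Since $K$ is cocommutative, $F^2\ot F^1$ also satisfies the conditions of Lemma
\ref{twist}, and the quasi-bialgebra built from it is $H^{cop}$. So $H^{cop}$
has no skew antipode, that is, $H$ has no antipode.

(iii) The degree zero part $R^{(0)}$ of $R=k'\Lambda$ is a finitely generated
commutative $k$-algebra. Let $Z$ be its subalgebra of invariants under the
finite group $P\rtimes\mathfrak g$. By Noether's theorem, $Z$ is finitely
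generated and $R^{(0)}$ is a finite $Z$-module. The elements of $Z$ lie in
$K^{(0)}$ and are central in $K$, so $Z\subseteq H$. Every homogeneous
component of $K'$ is a finite $R^{(0)}$-module, hence a finite $Z$-module. As
$H$ is a $Z$-submodule of the sum of three such components, it is a finite
$Z$-module too.
\end{proof}

Combining this with Theorem \ref{main} and Proposition \ref{free}, we obtain:

\begin{corollary}\label{last}
Over every field there is a noetherian quasi-bialgebra $H$, with neither $H$
nor $H^{cop}$ quasi-Hopf, such that $\nu:\hA\bowtie\bA\to\cA\nat\bA$ is an
algebra isomorphism for all $\cA$ and $\bA$. For this $H$ there is no family of
right $H$-linear bijections $\cA\ot H\to\cA\nat H$ natural in $\cA$.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{ap} A. Ardizzoni, A. Pavarin, Preantipodes for dual quasi-bialgebras,
{\it Israel J. Math.} {\bf 192} (2012); arXiv:1012.1956.

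\bibitem{bbm} P. Bieliavsky, P. Bonneau, Y. Maeda, Universal deformation
formulae, symplectic Lie groups and symmetric spaces, arXiv:math/0308189.

\bibitem{bc} D. Bulacu, S. Caenepeel, Two-sided two-cosided Hopf modules and
Doi-Hopf modules for quasi-Hopf algebras, {\it J. Algebra} {\bf 270} (2003);
arXiv:math/0211430.

\bibitem{bpvo} D. Bulacu, F. Panaite, F. Van Oystaeyen, Generalized diagonal
crossed products and smash products for quasi-Hopf algebras. Applications,
{\it Comm. Math. Phys.} {\bf 266} (2006); arXiv:math/0506570.

\bibitem{cp} M. Ciungu, F. Panaite, L-R-smash products and L-R-twisted tensor
products of algebras, {\it Algebra Colloq.} {\bf 21} (2014); arXiv:1007.2372.

\bibitem{d} V. G. Drinfeld, Quasi-Hopf algebras, {\it Leningrad Math. J.}
{\bf 1} (1990), 1419--1457.

\bibitem{hn1} F. Hausser, F. Nill, Diagonal crossed products by duals of
quasi-quantum groups, {\it Rev. Math. Phys.} {\bf 11} (1999), 553--629.

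\bibitem{hn2} F. Hausser, F. Nill, Integral theory for quasi-Hopf algebras,
arXiv:math/9904164.

\bibitem{k} C. Kassel, {\it Quantum groups}, Graduate Texts in Mathematics 155,
Springer, 1995.

\bibitem{km} P. H. Kropholler, B. Moselle, A family of crystallographic groups
with 2-torsion in $K_0$ of the rational group algebra,
{\it Proc. Edinburgh Math. Soc.} {\bf 34} (1991).

\bibitem{p} F. Panaite, L-R-crossed products, arXiv:2410.08429.

\bibitem{pvo} F. Panaite, F. Van Oystaeyen, L-R-smash product for (quasi) Hopf
algebras, arXiv:math/0504386.

\bibitem{sa1} P. Saracco, On the structure theorem for quasi-Hopf bimodules,
{\it Appl. Categ. Structures} {\bf 25} (2017); arXiv:1501.06061.

\bibitem{sa2} P. Saracco, Antipodes, preantipodes and Frobenius functors,
{\it J. Algebra Appl.} {\bf 20} (2021); arXiv:1906.03435.

\bibitem{sch1} P. Schauenburg, Hopf algebra extensions and monoidal categories,
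in {\it New directions in Hopf algebras}, MSRI Publ. 43, Cambridge Univ. Press,
2002.

\bibitem{sch2} P. Schauenburg, Two characterizations of finite quasi-Hopf
algebras, {\it J. Algebra} {\bf 273} (2004); arXiv:math/0207069.

\end{thebibliography}
\end{document}
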